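\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sing}{Sing}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Nonlocal minimal surfaces and Ricci curvature]{Finite perimeter and regularity of nonlocal minimal surfaces in metric measure spaces with Ricci curvature bounded below}
\author{Claude}
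\date{Autonomous unpublished manuscript}

\subjclass[2020]{49Q20, 53C23, 35R11, 46E36}
\keywords{Fractional perimeter, nonlocal minimal surfaces, metric measure space, RCD space, Bakry--\'Emery inequality}

\begin{abstract}
In an $\RCD(K,N)$ metric measure space, we study minimizers of the fractional $s$-perimeter associated with the heat kernel, for $0<s<1$. We prove that every minimizer has locally finite classical perimeter, with a scale-invariant bound depending only on $N$ and $s$. Its boundary is therefore rectifiable and of codimension exactly one. Outside a set whose codimension $2+s$ Hausdorff measure is zero, every blow-up is a half-space in a product $\R\times Y$. If the space is noncollapsed and has no boundary, then the boundary of a minimizer is a bi-H\"older manifold away from a closed set of dimension at most $N-3$, and we show that our bound on the singular set is optimal. We also prove a splitting theorem for spaces carrying an entire minimizer.
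\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d,\mu)$ be a metric measure space with Ricci curvature bounded below by $K$ and dimension bounded above by $N$, in the sense of the $\RCD(K,N)$ condition, and let $0<s<1$. We consider sets $E\subset X$ which minimize, in an open set $\Omega$, the fractional perimeter
\begin{equation}\label{eq:kernel}
\int_E\int_{X\setminus E}k_s(x,y)\,d\mu(y)\,d\mu(x),\qquad k_s(x,y):=\int_0^\infty p_t(x,y)\,\frac{dt}{t^{1+s/2}}.
\end{equation}
Here $p_t$ is the heat kernel of $X$. In $\R^n$ the kernel $k_s$ is a multiple of $|x-y|^{-n-s}$. In general, it is comparable at bounded distances to $d(x,y)^{-s}\mu(B(x,d(x,y)))^{-1}$, so that \eqref{eq:kernel} is locally comparable to the $B^s_{1,1}$ Besov energy of $\chi_E$. This is the fractional perimeter used on Riemannian manifolds and $\RCD$ spaces in \cite{CFS,CG}. Our aim is to determine the size and the structure of the boundary of a minimizer.

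In $\R^n$, these boundaries are the nonlocal minimal surfaces of Caffarelli, Roquejoffre, and Savin \cite{CRS}. They are $C^{1,\alpha}$ hypersurfaces outside a closed singular set, which has dimension at most $n-3$ by a theorem of Savin and Valdinoci \cite{SV}. For recent work on the true size of this set, see \cite{Ts,Pa,dPW}. Although the energy controls only $s$ derivatives of $\chi_E$, Cinti, Serra, and Valdinoci \cite{CSV} showed that minimizers, and even stable sets, obey universal bounds on their classical perimeter. Such bounds were extended to the fractional Allen--Cahn equation in \cite{CCS}, and to closed Riemannian manifolds in \cite{CFS}, where the constants depend on the smoothness of the metric in charts. These arguments compare a set with its translates, or with its images under smooth flows.

Kline \cite{Kl} began the study of nonlocal minimal surfaces in doubling metric measure spaces, where neither operation is available. Working with the symmetrized Besov kernel, he proved existence, uniform density, and porosity of minimizers, and deduced that in compact spaces their boundaries have codimension $s$ Hausdorff measure zero. This leaves a wide gap with the Euclidean theory. It does not say whether the boundary is a hypersurface in any sense, or even whether its codimension is $1$. For the classical perimeter, a regularity theory in noncollapsed $\RCD$ spaces was developed by Mondino and Semola \cite{MS}, but in that problem finiteness of the perimeter is part of the definition.

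We show that a lower Ricci bound closes this gap. Since an $\RCD(K,N)$ space with $K>0$ is also an $\RCD(0,N)$ space, we always assume that $K\le0$.

\begin{thm}\label{thm:perimeter}
Let $(X,d,\mu)$ be an $\RCD(K,N)$ space, let $0<s<1$, and let $E$ be a minimizer of the $s$-perimeter in an open set $\Omega$. If $x\in\partial E$, $B(x,2r)\subset\Omega$, and $|K|r^2\le1$, then
\begin{equation}\label{eq:perimeter}
\frac1C\,\frac{\mu(B(x,r))}{r}\le P(E,B(x,r))\le C\,\frac{\mu(B(x,r))}{r},
\end{equation}
where $C$ depends only on $N$ and $s$. Consequently, $P(E,\cdot)$ is comparable in $\Omega$ to the restriction of $\Ha^{-1}$ to $\partial E$, and $\partial E\cap\Omega$ has locally finite codimension $1$ upper Minkowski content. Up to an $\Ha^{-1}$-null set, $\partial E\cap\Omega$ is a countable union of sets bi-Lipschitz equivalent to subsets of $\R^{n-1}$, where $n$ is the essential dimension of $X$.
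\end{thm}

\noindent Here $P$ is the classical perimeter, $\Ha^{-t}$ is the codimension $t$ Hausdorff measure, and $E$ has been suitably modified on a null set; see Section~\ref{sec:prelim}. No lower bound on the volume is assumed. To our knowledge, the fact that $C$ depends on the geometry only through a lower Ricci bound is new even for smooth manifolds.

The proof also yields a Carleson estimate for the deviation of $E$ from a half-space, Proposition~\ref{prop:carleson}. This gives the following description of blow-ups, which is valid in collapsed spaces as well.

\begin{thm}\label{thm:blowup}
Let $X$, $s$, $E$, and $\Omega$ be as in Theorem~\ref{thm:perimeter}. There is a set $S\subset\partial E\cap\Omega$ with $\Ha^{-(2+s)}(S)=0$ such that, for every $x\in(\partial E\cap\Omega)\setminus S$, every blow-up of $(X,E)$ at $x$ has the form $(\R\times Y,\,(0,\infty)\times Y)$.
\end{thm}

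At large scales, the same estimate gives a theorem of Bernstein type. For $X=\R^2$ it reduces to the classification of planar minimizers from \cite{SV}.

\begin{cor}\label{cor:split}
Let $(X,d,\mu)$ be an $\RCD(0,N)$ space with $\liminf_{r\to\infty}r^{-2-s}\mu(B(x,r))=0$ for some $x\in X$. Suppose that $E$ minimizes the $s$-perimeter in $X$, and that $E$ and $X\setminus E$ have positive measure. Then $X$ splits as $\R\times Y$, and $E=(0,\infty)\times Y$.
\end{cor}

We then turn to noncollapsed spaces, that is, to the case $\mu=\Ha^N$. We call $x\in\partial E\cap\Omega$ \emph{regular} if some blow-up of $(X,E)$ at $x$ is a half-space in $\R^N$, and we denote the set of all other points of $\partial E\cap\Omega$ by $\Sing(E)$.

\begin{thm}\label{thm:regularity}
Let $(X,d,\Ha^N)$ be a noncollapsed $\RCD(K,N)$ space without boundary, with $N\ge2$. Let $0<s<1$, and let $E$ be a minimizer of the $s$-perimeter in an open set $\Omega$.
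\begin{enumerate}
\item If $x$ is regular, then every blow-up at $x$ is a half-space in $\R^N$. Moreover, for each $0<\alpha<1$, some neighborhood of $x$ in $\partial E$ is $\alpha$-bi-H\"older homeomorphic to an open subset of $\R^{N-1}$.
\item The Hausdorff dimension of $\Sing(E)$ is at most $N-3$. If $N=2$, then $\Sing(E)$ is empty.
\end{enumerate}
In particular, $\partial E\cap\Omega$ is a topological $(N-1)$-manifold outside a relatively closed set of dimension at most $N-3$.
\end{thm}

\noindent Thus the Euclidean bound of \cite{SV} survives, although the singular set of $X$ itself may be dense and of dimension $N-2$. In Example~\ref{ex:sharp} we show that (2) is optimal for every $s$ and every $N\ge3$. Theorem~\ref{thm:regularity} is the nonlocal counterpart of the regularity theorem of \cite{MS}.

To prove Theorem~\ref{thm:perimeter}, we do not deform $E$ at all. We approximate it by minimizers $u$ of a mean-field free energy, of the type familiar from Kac models \cite{LP}, which are automatically Lipschitz. We then test their second variation with a multiple of $|\nabla u|$, as in \cite{SZ,CCS}. What results is a bound for the deficit in the Bakry--\'Emery inequality $|\nabla P_tu|\le e^{-Kt}P_t|\nabla u|$, integrated against $|\nabla u|\,d\mu$ and over all small times. A large perimeter would force a large deficit, and this gives \eqref{eq:perimeter}. A vanishing deficit forces a splitting, by a theorem of Ambrosio, Bru\`e, and Semola \cite{ABS}, and this gives Theorem~\ref{thm:blowup}. For Theorem~\ref{thm:regularity}, we adapt the monotonicity formula of \cite{CRS} to cones and use the covering scheme of Cheeger and Naber \cite{CN}. We stress that the exact form of $k_s$ is used. Minimizers depend on the kernel and not only on its size, and we make no claim about minimizers for the comparable kernel of \cite{Kl}.

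The paper is organized as follows. Section~\ref{sec:prelim} collects the background. We prove Theorem~\ref{thm:perimeter} in Section~\ref{sec:size}, Theorem~\ref{thm:blowup} and Corollary~\ref{cor:split} in Section~\ref{sec:blowup}, and Theorem~\ref{thm:regularity} in Section~\ref{sec:reg}. Section~\ref{sec:ex} contains the example showing sharpness.

\section{Preliminaries}\label{sec:prelim}

\subsection{RCD spaces and the heat flow}
Throughout, $(X,d,\mu)$ is an $\RCD(K,N)$ space with $K\le0$, $1\le N<\infty$, and $\mu$ of full support. Such a space is proper and geodesic. The constants $C,c>0$ depend only on $N$ and $s$ unless stated otherwise, and may change at each occurrence. If $B=B(x,r)$, then $\lambda B:=B(x,\lambda r)$. We write $|\nabla f|$ for the minimal weak upper gradient of $f$, and $P_t$ for the heat semigroup, which satisfies $P_t1=1$. For a finite measure $m$, we set $P_tm:=\int p_t(\cdot,y)\,dm(y)$.

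Replacing $d$ by $d/r$ replaces $K$ by $Kr^2$, and multiplying $\mu$ by a constant changes nothing. We therefore state the following facts for $-1\le K\le0$, for radii at most $100$, and for times at most $10^4$. The Bishop--Gromov inequality \cite{St} gives
\begin{equation}\label{eq:BG}
\mu(B(y,\rho))\ge c\,(\rho/r)^N\mu(B(x,r))\qquad\text{for }y\in B(x,r),\ 0<\rho\le r.
\end{equation}
It also shows that spheres are null and that volumes grow at most exponentially. The heat kernel satisfies the Gaussian bounds \cite{JLZ}
\begin{equation}\label{eq:gauss}
\frac{c\,e^{-d(x,y)^2/3t}}{\mu(B(x,\sqrt t))}\le p_t(x,y)\le\frac{C\,e^{-d(x,y)^2/5t}}{\mu(B(x,\sqrt t))},
\end{equation}
and therefore
\begin{equation}\label{eq:tail}
P_t\chi_{X\setminus B(x,r)}(x)\le Ce^{-cr^2/t}.
\end{equation}
If $B$ has radius $\rho$, $t\le2\rho^2$, and $m$ is a finite measure, then
\begin{equation}\label{eq:CS}
\int_B\int_Bp_t\,dm\,dm=\int_X\big(P_{t/2}(m|_B)\big)^2d\mu\ge c\,\frac{m(B)^2}{\mu(B)}.
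\end{equation}
This follows from the Cauchy--Schwarz inequality on $2B$, since $P_{t/2}\chi_{2B}\ge c$ on $B$.

The next two estimates hold $\mu$-a.e.\ for all $t>0$; see \cite{AGS,Sa,ABS}. If $f$ is bounded and Lipschitz, we have the \emph{Bakry--\'Emery inequality}
\begin{equation}\label{eq:BE}
|\nabla P_tf|\le e^{-Kt}P_t|\nabla f|.
\end{equation}
If $f$ is merely bounded, then $P_tf$ is Lipschitz and
\begin{equation}\label{eq:rev}
|\nabla P_tf|\le C(1+t^{-1/2})\big(P_t(f^2)\big)^{1/2}.
\end{equation}
We also use the characterization of equality in \eqref{eq:BE}.

\begin{thm}[{\cite[Theorem~2.1]{ABS}}]\label{thm:ABS}
Let $X$ be an $\RCD(0,N)$ space. Suppose that $f$ is bounded, Lipschitz, and nonconstant, and that $|\nabla P_tf|=P_t|\nabla f|$ a.e.\ for some $t>0$. Then $X$ splits as a metric measure space $\R\times Y$, and $f$ is a monotone function of the first coordinate.
\end{thm}

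\subsection{Perimeter and Hausdorff measure}
Following \cite{M}, the total variation $\|Df\|(U)$ of $f$ in an open set $U$ is the infimum of $\liminf_i\int_U|\nabla f_i|\,d\mu$ over locally Lipschitz $f_i\to f$ in $L^1_\loc(U)$. We set $P(E,U):=\|D\chi_E\|(U)$. The space $X$ supports a $(1,1)$-Poincar\'e inequality \cite{R}. As $X$ is geodesic, every ball $B$ of radius $r$ satisfies
\begin{equation}\label{eq:iso}
\min\{\mu(B\cap E),\mu(B\setminus E)\}\le CrP(E,B).
\end{equation}
The codimension $t$ Hausdorff measure is
\[
\Ha^{-t}(A):=\lim_{\delta\to0^+}\inf\Big\{\sum_i\frac{\mu(B(x_i,r_i))}{r_i^t}:A\subset\bigcup_iB(x_i,r_i),\ r_i\le\delta\Big\}.
\]
The codimension $t$ upper Minkowski content of $A$ is $\limsup_{r\to0^+}r^{-t}\mu(\{\dist(\cdot,A)<r\})$. We always choose a representative of $E$ for which $\partial E$ consists exactly of the points $x$ such that every ball about $x$ meets both $E$ and $X\setminus E$ in positive measure. Such a representative exists; see \cite[Section~2.2]{Kl}.

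\subsection{Fractional $s$-perimeter and its minimizers}
We abbreviate $d\omega(t):=t^{-1-s/2}dt$, so that $k_s=\int_0^\infty p_t\,d\omega(t)$. From \eqref{eq:gauss}, \eqref{eq:tail}, and the semigroup property, we obtain for $d(x,y),r\le100$ that
\begin{equation}\label{eq:kbounds}
k_s(x,y)\simeq\frac1{d(x,y)^s\mu(B(x,d(x,y)))},\qquad\int_{X\setminus B(x,r)}k_s(x,y)\,d\mu(y)\le Cr^{-s}.
\end{equation}
Applying the Poincar\'e inequality at each dyadic scale below $\delta\le1$ gives
\begin{equation}\label{eq:diag}
\int_{B(x_0,R)}\int_{B(x,\delta)}|f(x)-f(y)|\,k_s(x,y)\,d\mu(y)\,d\mu(x)\le C\delta^{1-s}\|Df\|(B(x_0,R+4\delta)).
\end{equation}
Put $L(A,A'):=\int_A\int_{A'}k_s\,d\mu\,d\mu$ and, as in \cite{CRS,Kl},
\[
\J_U(E):=L(E\cap U,X\setminus E)+L(E\setminus U,U\setminus E).
\]

\begin{defn}
A measurable set $E$ is a \emph{minimizer} of the $s$-perimeter in an open set $\Omega$ if, for every ball $B\subset\Omega$, we have $\J_B(E)<\infty$ and $\J_B(E)\le\J_B(F)$ whenever $F\setminus B=E\setminus B$. It is an \emph{entire} minimizer if $\Omega=X$.
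\end{defn}

A set of finite energy which minimizes $\J_\Omega$ for given exterior data is a minimizer in this sense. The notion is invariant under rescaling and under passage to the complement.

The next lemma is the uniform density theorem of \cite{CRS,Kl}. We recall the argument, to make clear that only the local bounds \eqref{eq:BG} and \eqref{eq:kbounds} are needed.

\begin{lem}\label{lem:density}
Let $E$ be a minimizer in $\Omega$, and let $B=B(x,r)$ with $x\in\partial E$, $2B\subset\Omega$, and $|K|r^2\le1$. Then $\min\{\mu(B\cap E),\mu(B\setminus E)\}\ge c\mu(B)$. In particular, $\mu(\partial E\cap\Omega)=0$.
\end{lem}

\begin{proof}
Write $a(z,\rho):=\mu(E\cap B(z,\rho))/\mu(B(z,\rho))$. We claim that
\begin{equation}\label{eq:iter}
a(z,\rho/2)^{1-s/N}\le Ca(z,\rho)\qquad\text{for }z\in B(x,r/2),\ \rho\le r/2.
\end{equation}
We may assume that $a(z,\rho)$ is small and that $a(z,\rho/2)>0$. For $\rho/2\le\rho'\le\rho$, let $A:=E\cap B(z,\rho')$ and $\ell:=C\rho\,(\mu(A)/\mu(B(z,\rho)))^{1/N}\le\rho$. By \eqref{eq:BG}, $\mu(B(y,\ell))\ge2\mu(A)$ for all $y\in A$, and so $L(A,X\setminus A)\ge c\ell^{-s}\mu(A)$. Comparing $E$ with $E\setminus A$ gives $L(A,X\setminus E)\le L(A,E\setminus A)$. Hence
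\[
c\rho^{-s}\mu(B(z,\rho))\,a(z,\rho/2)^{1-s/N}\le2L(A,X\setminus B(z,\rho'))\le C\int_A(\rho'-d(z,y))^{-s}d\mu(y).
\]
Integration in $\rho'$ proves \eqref{eq:iter}.

If $a(x,r)$ were small enough, iteration of \eqref{eq:iter} would give $a(z,2^{-j}r)\to0$ for every $z\in B(x,r/2)$. Then $\mu(E\cap B(x,r/2))=0$, which is impossible. The same argument applies to $X\setminus E$. The last assertion follows from the Lebesgue differentiation theorem.
\end{proof}

\subsection{Convergence of spaces and sets}\label{sec:conv}
We say that $(X_i,d_i,\mu_i,x_i,E_i)$ converges to $(Y,d,\mu,y,F)$ if the spaces converge in the pointed measured Gromov--Hausdorff sense and, in a common ambient space realizing this convergence, $\chi_{E_i}\mu_i\to\chi_F\mu$ weakly. This convergence is induced by a metric $\mathbf d$ on isomorphism classes, obtained by applying the usual Gromov--Hausdorff--Prokhorov construction to both measures at once. A \emph{blow-up} of $(X,E)$ at $x$ is a limit of $(X,d/r_i,c_i\mu,x,E)$ with $r_i\to0$, where $c_i$ normalizes the measure of the unit ball.

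We use the following known facts about sequences of $\RCD(K_i,N)$ spaces with $K_i\to0$ whose unit balls about $x_i$ have measures bounded away from $0$ and $\infty$.
\begin{enumerate}
\item[(C1)] A subsequence of the spaces converges to an $\RCD(0,N)$ space \cite{GMS}. If $\sup_iP(E_i,B(x_i,R))<\infty$ for each $R$, then a subsequence of the sets converges as well, and the limit has locally finite perimeter \cite[Corollary~3.4]{ABS}.
\item[(C2)] The heat kernels converge locally uniformly \cite{AHT}. If $f_i\to f$ strongly in $L^2$, then $P_tf_i\to P_tf$ and $|\nabla P_tf_i|\to|\nabla P_tf|$ strongly in $L^2$ for each $t>0$ \cite{GMS,AH}.
\end{enumerate}
For noncollapsed spaces we normalize the measures as $\Ha^N$, and we use two further facts.
\begin{enumerate}
\item[(C3)] The limit is noncollapsed. The Bishop--Gromov ratio, that is, $\Ha^N(B(x,r))$ divided by the volume of the model ball, is nonincreasing in $r$ and at most $1$ \cite{DG2}. When $K=0$, the space is a metric cone with vertex $x$ if this ratio is constant \cite{DG1}, and it is $\R^N$ if the ratio equals $1$ \cite{DG2}.
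\item[(C4)] A space is \emph{without boundary} if no tangent cone is $\R^{N-1}\times[0,\infty)$. This property passes to noncollapsed limits \cite{BNS}.
\end{enumerate}

\section{On the boundary size of minimizers}\label{sec:size}

In this section we assume that $-1\le K\le0$, that $x_0\in\partial E$, and that $E$ is a minimizer in $\Omega:=B(x_0,8)$.

\subsection{A regularized problem}
For $\eps\ge0$, let $k^\eps:=\int_\eps^\infty p_t\,d\omega(t)$. Let $\mathcal A$ be the class of measurable functions $u:X\to[0,1]$ with $u=\chi_E$ outside $\Omega$. For $u\in\mathcal A$, we define
\[
\J^\eps(u):=\iint_{(X\times X)\setminus(\Omega^c\times\Omega^c)}u(x)(1-u(y))\,k^\eps(x,y)\,d\mu(x)\,d\mu(y).
\]
Thus $\J^\eps$ increases as $\eps$ decreases, and $\J^0(\chi_F)=\J_\Omega(F)$. For $0<\eps<1$, set $T_\eps f:=\int_\eps^\infty P_tf\,d\omega(t)$. If $u,u+\varphi\in\mathcal A$, then
\begin{equation}\label{eq:expand}
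\J^\eps(u+\varphi)=\J^\eps(u)+\int_\Omega\varphi\,T_\eps(1-2u)\,d\mu-\int_\Omega\varphi\,T_\eps\varphi\,d\mu .
\end{equation}
Let $\Psi(a):=a\log a+(1-a)\log(1-a)$ and $g:=\dist(\cdot,E)-\dist(\cdot,X\setminus E)$. We consider
\[
\mathcal F^\eps(u):=\J^\eps(u)+\int_\Omega\big(\eps\Psi(u)+gu\big)\,d\mu .
\]
The entropy term makes minimizers Lipschitz, and the term containing $g$ selects $E$ from among the possibly many minimizers of $\J_\Omega$.

\begin{lem}\label{lem:reg}
For $0<\eps<1$, the functional $\mathcal F^\eps$ has a minimizer $u_\eps$ in $\mathcal A$. It is Lipschitz in $\Omega$, and $u_\eps\to\chi_E$ in $L^1(\Omega)$ as $\eps\to0$. Moreover, the measure $m_\eps:=|\nabla u_\eps|\,\mu|_\Omega$ satisfies
\begin{equation}\label{eq:stab}
\int_\eps^\infty\Big[\iint\eta(x)\eta(y)p_t(x,y)\,dm_\eps(x)\,dm_\eps(y)-\int\eta^2|\nabla P_tu_\eps|\,dm_\eps\Big]d\omega(t)\le\int\eta^2dm_\eps
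\end{equation}
for every bounded Borel function $\eta$ on $\Omega$.
\end{lem}

\begin{proof}
The kernel $k^\eps$ is bounded on $\Omega\times\Omega$, so $T_\eps$ is compact on $L^2(\Omega)$. By \eqref{eq:expand}, $\J^\eps$ is then weakly continuous on $\mathcal A$. Since $\Psi$ is convex, a minimizer $u=u_\eps$ exists.

As $T_\eps$ is positive semidefinite, \eqref{eq:expand} shows that $u$ also minimizes the convex functional $v\mapsto\int_\Omega\big(vT_\eps(1-2u)+\eps\Psi(v)+gv\big)d\mu$. This can be minimized pointwise, and we find that
\begin{equation}\label{eq:EL}
\eps\Psi'(u)=T_\eps(2u-1)-g\quad\text{a.e. in }\Omega.
\end{equation}
By \eqref{eq:rev}, the right-hand side is bounded and Lipschitz in $\Omega$. The inverse of $\Psi'$ is a Lipschitz map from $\R$ onto $(0,1)$. Hence $u$ is Lipschitz in $\Omega$, where it takes values in a compact subinterval of $(0,1)$.

We may therefore perturb $u$ by a small multiple of any bounded $\varphi$ vanishing outside $\Omega$. The second variation gives
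\[
2\int_\Omega\varphi\,T_\eps\varphi\,d\mu\le\eps\int_\Omega\Psi''(u)\varphi^2d\mu .
\]
On the other hand, \eqref{eq:EL}, the chain rule, and $|\nabla g|\le2$ give
\[
\eps\Psi''(u)|\nabla u|\le2\int_\eps^\infty|\nabla P_tu|\,d\omega(t)+2\quad\text{a.e. in }\Omega.
\]
Choosing $\varphi=\eta|\nabla u|$ and combining the two inequalities proves \eqref{eq:stab}.

Finally, let $u_0\in\mathcal A$ be a weak limit of $u_\eps$ along a sequence $\eps\to0$. For $\eps<\delta$, comparison with $\chi_E$ gives
\[
\J^\delta(u_\eps)+\int_\Omega gu_\eps\,d\mu\le\J_\Omega(E)+\int_\Omega g\chi_E\,d\mu+\eps\mu(\Omega).
\]
We let $\eps\to0$ and then $\delta\to0$, and obtain $\J^0(u_0)+\int_\Omega g(u_0-\chi_E)\,d\mu\le\J_\Omega(E)$. Since $u_0(x)(1-u_0(y))\ge(u_0(x)-u_0(y))_+$, minimality of $E$ gives
\[
\J^0(u_0)\ge\int_0^1\J_\Omega(\{u_0>a\})\,da\ge\J_\Omega(E).
\]
Thus $\int_\Omega g(u_0-\chi_E)\,d\mu\le0$. The integrand is nonnegative, and $g\ne0$ outside $\partial E$, which is null in $\Omega$ by Lemma~\ref{lem:density}. Hence $u_0=\chi_E$. The convergence is strong because $|u_\eps-\chi_E|=(u_\eps-\chi_E)(1-2\chi_E)$.
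\end{proof}

\subsection{The perimeter estimate}
We fix $\eps$ and write $u=u_\eps$ and $m=m_\eps$. We call $B=B(x,\rho)$ \emph{admissible} if $\rho\ge\sqrt\eps$ and $d(x,x_0)+8\rho\le8$. In particular, $\rho\le1$. For such a ball, choose a $\rho^{-1}$-Lipschitz function $\zeta$ with $\chi_{3B}\le\zeta\le\chi_{4B}$, and define
\begin{equation}\label{eq:D}
f:=\zeta u,\qquad D_t:=e^{-Kt}P_t|\nabla f|-|\nabla P_tf|.
\end{equation}
By \eqref{eq:BE}, $D_t\ge0$.

\begin{prop}\label{prop:main}
Every admissible ball $B$ of radius $\rho$ satisfies $m(B)\le C\mu(B)/\rho$. If $\rho\ge2\sqrt\eps$, then also
\begin{equation}\label{eq:deficit}
\int_\eps^{\rho^2}\int_BD_t\,dm\,d\omega(t)\le C\,\frac{\mu(B)}{\rho^{2+s}}.
\end{equation}
The constants do not depend on $\eps$.
\end{prop}

\begin{proof}
Let $\Theta(B):=\rho\,m(B)/\mu(B)$, and let $A$ be the supremum of $\Theta$ over all admissible balls. It is finite because $u$ is Lipschitz in $\Omega$.

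\emph{Step 1.} We prove \eqref{eq:deficit} with $C(1+A)^2$ in place of $C$. Let $B$ be admissible with $\rho\ge2\sqrt\eps$. If $y\in4B$ and $\sqrt\eps\le r\le\rho/2$, then $B(y,r)$ is admissible. Covering $4B$ by boundedly many such balls of radius $\rho/2$, we see that
\[
m(4B)\le CA\,\frac{\mu(B)}\rho,\qquad m(4B\cap B(y,r))\le CA\,\frac{\mu(B(y,r))}r
\]
for $y\in4B$ and $\sqrt\eps\le r\le16\rho$. We sum the upper bound in \eqref{eq:gauss} over dyadic annuli, and get
\begin{equation}\label{eq:moment}
\int_{4B}\Big(1+\frac{d(y,y')^2}t\Big)p_t(y,y')\,dm(y')\le\frac{CA}{\sqrt t}\qquad\text{for }y\in4B,\ \eps\le t\le\rho^2.
\end{equation}

Let $\eps\le t\le\rho^2$. The function $u-f$ is bounded by $1$ and vanishes in $3B$. Also, $|\nabla f|\le|\nabla u|\chi_{4B}+\rho^{-1}\chi_{X\setminus3B}$. By \eqref{eq:tail} and \eqref{eq:rev}, we therefore have in $2B$ that
\[
|\nabla P_t(u-f)|\le C\frac{\sqrt t}{\rho^2},\qquad P_t|\nabla f|\le P_t(m|_{4B})+C\frac{\sqrt t}{\rho^2}.
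\]
In addition, \eqref{eq:moment} gives $(e^{-Kt}-1)P_t(m|_{4B})\le CA\sqrt t$ there. Since $\rho\le1$, it follows that
\[
|\nabla P_tu|\le P_t(m|_{4B})-D_t+C(1+A)\frac{\sqrt t}{\rho^2}\quad\text{a.e. in }2B.
\]
Now let $\eta$ be $\rho^{-1}$-Lipschitz with $\chi_B\le\eta\le\chi_{2B}$, and denote the bracket in \eqref{eq:stab} by $I_t$. Using the last inequality and the symmetry of $p_t$, and then \eqref{eq:moment}, we obtain
\begin{align*}
I_t&\ge\int\eta^2D_t\,dm-\frac12\int_{4B}\int_{4B}(\eta(y)-\eta(y'))^2p_t(y,y')\,dm\,dm-C(1+A)\frac{\sqrt t}{\rho^2}m(2B)\\
&\ge\int_BD_t\,dm-C(1+A)^2\frac{\sqrt t}{\rho^3}\mu(B).
\end{align*}
For $t>\rho^2$, we discard the first term of $I_t$, and \eqref{eq:rev} gives $I_t\ge-C\rho^{-1}m(2B)$. Because $s<1$, we have $\int_0^{\rho^2}\sqrt t\,d\omega(t)=C\rho^{1-s}$, while $\int_{\rho^2}^\infty d\omega=C\rho^{-s}$. Inserting these bounds in \eqref{eq:stab} yields
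\begin{equation}\label{eq:deficitA}
\int_\eps^{\rho^2}\int_BD_t\,dm\,d\omega(t)\le C(1+A)^2\frac{\mu(B)}{\rho^{2+s}}.
\end{equation}

\emph{Step 2.} We bound $A$. Fix $0<\tau\le1/4$, and let $B$ be admissible. Suppose first that $\rho^2\ge\eps/\tau$. By \eqref{eq:rev}, $D_t\ge P_t(m|_B)-Ct^{-1/2}$ for $t\le1$. So \eqref{eq:CS} shows that, for $\tau\rho^2\le t\le2\tau\rho^2$,
\[
\int_BD_t\,dm\ge\frac{\mu(B)}{\rho^2}\Big(c\,\Theta(B)^2-C\tau^{-1/2}\Theta(B)\Big).
\]
This range of $t$ has $\omega$-measure $c\tau^{-s/2}\rho^{-s}$, and $D_t\ge0$ for all other $t$. Hence \eqref{eq:deficitA} gives
\begin{equation}\label{eq:absorb}
\Theta(B)^2\le C\tau^{s/2}(1+A)^2+C\tau^{-1/2}\Theta(B).
\end{equation}

Suppose next that $\eps\le\rho^2<\eps/\tau$. We take $\eta=\chi_B$ in \eqref{eq:stab}. We keep the first term of the bracket only for $\eps\le t\le2\eps$, and we bound the second by \eqref{eq:rev}. By \eqref{eq:CS},
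\[
c\,\eps^{-s/2}\frac{m(B)^2}{\mu(B)}\le C\eps^{-(1+s)/2}m(B).
\]
Thus $\Theta(B)\le C\rho/\sqrt\eps\le C\tau^{-1/2}$, and \eqref{eq:absorb} holds in this case as well.

Taking the supremum over $B$ gives $A^2\le C\tau^{s/2}(1+A)^2+C\tau^{-1/2}A$. We choose $\tau=\tau(N,s)$ with $C\tau^{s/2}\le1/4$ and conclude that $A\le C$. Together with \eqref{eq:deficitA}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perimeter}]
In the setting of this section, Lemma~\ref{lem:reg} and Proposition~\ref{prop:main} give
\[
P(E,B(x_0,1))\le\liminf_{\eps\to0}m_\eps(B(x_0,1))\le C\mu(B(x_0,1)).
\]
In general, we cover $\partial E\cap B(x,r)$ by boundedly many balls of radius $r/8$ centered on this set, and we apply the rescaled estimate to each of them. The perimeter vanishes off $\partial E$, so this proves the upper bound in \eqref{eq:perimeter}. The lower bound follows from Lemma~\ref{lem:density} and \eqref{eq:iso}.

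By the $5$-covering lemma, \eqref{eq:perimeter} implies the statements about $\Ha^{-1}$ and the Minkowski content. Finally, the perimeter measure of any set of locally finite perimeter in $X$ is concentrated on countably many sets bi-Lipschitz equivalent to subsets of $\R^{n-1}$ \cite{BPS1,BPS2}. We apply this to the intersections of $E$ with suitable balls compactly contained in $\Omega$.
\end{proof}

\section{Blow-ups of minimizers}\label{sec:blowup}

\subsection{A Carleson estimate}
For a bounded function $h$, we define
\[
G_th:=e^{-Kt}P_t|\nabla P_th|-|\nabla P_{2t}h|,\qquad\beta_E(x,r):=r\fint_{B(x,r)}G_{r^2}\chi_E\,d\mu .
\]
By \eqref{eq:BE}, $G_th\ge0$. The number $\beta_E$ is invariant under rescaling. When $|K|\le1$ and $t\le1$, \eqref{eq:rev} and Jensen's inequality give
\begin{equation}\label{eq:Gcont}
|G_th-G_th'|\le Ct^{-1/2}\big(P_{2t}|h-h'|^2\big)^{1/2}.
\end{equation}

\begin{prop}\label{prop:carleson}
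Let $E$ be a minimizer in $B(x_0,8\rho)$, where $x_0\in\partial E$ and $|K|\rho^2\le1$. For each $k\ge1$, let $r_k:=2^{-k}\rho$, and let $Z_k\subset\partial E\cap B(x_0,\rho/2)$ be such that the balls $B(x,r_k)$, $x\in Z_k$, are disjoint. Then
\[
\sum_{k\ge1}\sum_{x\in Z_k}\beta_E(x,r_k)\frac{\mu(B(x,r_k))}{r_k^{2+s}}\le C\,\frac{\mu(B(x_0,\rho))}{\rho^{2+s}}.
\]
\end{prop}

\begin{proof}
We may assume that $\rho=1$ and that only finitely many $Z_k$ are nonempty. Let $B=B(x_0,1)$, and let $f$ and $D_t$ be as in \eqref{eq:D}, with $\eps$ small. Fix $x\in Z_k$, and put $r=r_k$ and $t=r^2$. For $3t\le T\le4t$, inequality \eqref{eq:BE} gives
\[
|\nabla P_Tf|\le e^{-K(T-2t)}P_{T-2t}|\nabla P_{2t}f|,\qquad e^{-KT}P_T|\nabla f|\ge e^{-K(T-t)}P_{T-t}|\nabla P_tf|.
\]
Hence $D_T\ge P_{T-2t}G_tf$. By the lower bound in \eqref{eq:gauss},
\[
D_T\ge c\fint_{B(x,r)}G_tf\,d\mu\quad\text{a.e. in }B(x,r).
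\]
By \eqref{eq:Gcont} and \eqref{eq:tail}, we have $|G_tf-G_tu_\eps|\le Cr$ in $B$. By \eqref{eq:Gcont} and Lemma~\ref{lem:reg}, $G_tu_\eps\to G_t\chi_E$ uniformly in $B$ as $\eps\to0$.

The sets $B(x,r_k)\times[3r_k^2,4r_k^2]$ are pairwise disjoint, and $\omega([3r_k^2,4r_k^2])=cr_k^{-s}$. So \eqref{eq:deficit} gives
\[
\sum_k\sum_{x\in Z_k}r_k^{-1-s}\beta_E(x,r_k)\,m_\eps(B(x,r_k))\le C\mu(B)+C\,m_\eps(B)\Big(\sum_kr_k^{1-s}+o(1)\Big)
\]
as $\eps\to0$. The right-hand side is at most $C\mu(B)$ by Proposition~\ref{prop:main}. To finish, we note that
\[
\liminf_{\eps\to0}m_\eps(B(x,r_k))\ge P(E,B(x,r_k))\ge c\,\mu(B(x,r_k))/r_k.\qedhere
\]
\end{proof}

\subsection{Compactness and rigidity}

\begin{prop}\label{prop:compact}
Let $(X_i,d_i,\mu_i,x_i)$ be a sequence as in Section~\ref{sec:conv}. Let $E_i$ be a minimizer in $B(x_i,R_i)$, where $x_i\in\partial E_i$ and $R_i\to\infty$. Then a subsequence converges to some $(Y,d,\mu,y,F)$, where $F$ is an entire minimizer. Moreover, $\partial E_i\to\partial F$ locally in the Hausdorff distance, and $\beta_{E_i}(x_i,r)\to\beta_F(y,r)$ for every $r>0$.
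\end{prop}

\begin{proof}
A convergent subsequence exists by Theorem~\ref{thm:perimeter} and (C1). Limits of points of $\partial E_i$ lie in $\partial F$ by Lemma~\ref{lem:density}. Conversely, each point of $\partial F$ is such a limit, because balls are connected. For the convergence of $\beta$, apply (C2) to $\chi_{E_i\cap B(x_i,R)}$ and then let $R\to\infty$. The error is uniformly small by \eqref{eq:Gcont} and \eqref{eq:tail}.

It remains to prove that $F$ is a minimizer. Fix $R$. On any of the spaces, let $\mathcal E(f)$ be the integral of $|f(x)-f(x')|k_s(x,x')$ over the pairs with at least one point in the ball of radius $R+2$ about the base point. Let $\zeta$ and $h$ be bounded Lipschitz functions on the common ambient space, with $\zeta=1$ on $B(y,R)$ and $\zeta=0$ outside $B(y,R+1)$. Put $f_i:=\zeta h+(1-\zeta)\chi_{E_i}$ and $f:=\zeta h+(1-\zeta)\chi_F$. For large $i$, the sets $\{f_i>a\}$ with $0<a<1$ are competitors for $E_i$. The layer cake formula therefore gives $\mathcal E(\chi_{E_i})\le\mathcal E(f_i)$.

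Both sides of this inequality converge. Indeed, the functions $\chi_{E_i}$ and $f_i$ have uniformly bounded variation on each ball. By \eqref{eq:diag} and the rescaled form of \eqref{eq:kbounds}, the pairs at distance less than $\delta$ or more than $1/\delta$ contribute $O(\delta^{1-s}+\delta^s)$ for all large $i$. On the remaining pairs, the kernels converge uniformly by (C2) and \eqref{eq:gauss}, and we can use the weak convergence of $\chi_{E_i}\mu_i$ and $\mu_i$. Hence $\mathcal E(\chi_F)\le\mathcal E(f)$.

Now let $F'$ agree with $F$ outside $B(y,R)$, with $\mathcal E(\chi_{F'})<\infty$. The closed ball $\overline B(y,R+2)$ is a compact doubling space, so Lipschitz functions are dense in its Besov space $B^s_{1,1}$ \cite[Section~13]{BBS}. Let $h$ tend to $\chi_{F'}$ in this space. Since $f-\chi_{F'}=\zeta(h-\chi_{F'})$, \eqref{eq:kbounds} shows that $\mathcal E(f)\to\mathcal E(\chi_{F'})$. Thus $\mathcal E(\chi_F)\le\mathcal E(\chi_{F'})$, as required.
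\end{proof}

\begin{lem}\label{lem:rigid}
Let $Y$ be an $\RCD(0,N)$ space, and let $F\subset Y$ and $y\in\partial F$. If $\beta_F(y,r_j)=0$ for a sequence $r_j\to0$, where $\beta_F$ is computed with $K=0$, then $Y=\R\times Y'$ and $F=(0,\infty)\times Y'$.
\end{lem}

\begin{proof}
Let $t=r_j^2<1$ and $h_t:=P_t\chi_F$. This function is nonconstant for large $j$, since $h_t\to\chi_F$ in $L^1_\loc$. By \eqref{eq:BE},
\[
G_t\chi_F=P_t|\nabla h_t|-|\nabla P_th_t|\ge P_{t/2}\big(P_{t/2}|\nabla h_t|-|\nabla P_{t/2}h_t|\big).
\]
The left-hand side vanishes a.e.\ in a ball, and the heat kernel is positive. Hence the nonnegative function in parentheses vanishes a.e.\ in $Y$. By Theorem~\ref{thm:ABS}, $h_t$ is a nondecreasing function of the $\R$-coordinate of some splitting of $Y$. Then $h_1=P_{1-t}h_t$ is a strictly increasing function of this coordinate, and so $h_t$ is a nondecreasing function of $h_1$. Letting $j\to\infty$, we find that $F$ is a superlevel set of $h_1$, up to a null set. Such a set is a half-space in any one of these splittings.
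\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
By a countable covering and rescaling, it suffices to work in $B(x_0,1/2)$, in the setting of Section~\ref{sec:size}. For $\delta>0$, let $S_\delta$ be the set of $x\in\partial E\cap B(x_0,1/2)$ such that $\beta_E(x,2^{-k})>\delta$ for infinitely many $k$. For each $k$, choose a maximal disjoint family of balls $B(x,2^{-k})$ with $x\in\partial E\cap B(x_0,1/2)$ and $\beta_E(x,2^{-k})>\delta$. For any $k_0$, the triples of the chosen balls with $k\ge k_0$ cover $S_\delta$. By Proposition~\ref{prop:carleson}, the corresponding sums in the definition of $\Ha^{-(2+s)}$ are bounded by the tails of a convergent series. Hence $\Ha^{-(2+s)}(S_\delta)=0$.

Let $S:=\bigcup_jS_{1/j}$. If $x\in\partial E\cap B(x_0,1/2)$ is not in $S$, then $\beta_E(x,2^{-k})\to0$. Up to rescaling, every blow-up $(Y,y,F)$ at $x$ is a limit along dyadic radii. By Proposition~\ref{prop:compact}, $y\in\partial F$ and $\beta_F(y,2^{-k})=0$ for all $k$. Lemma~\ref{lem:rigid} completes the proof.
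\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:split}]
Since $X$ is connected, there is a point $x_0\in\partial E$. Proposition~\ref{prop:carleson} gives, for all $j\ge0$ and $i\ge1$,
\[
\beta_E(x_0,2^{-j})\,\mu(B(x_0,2^{-j}))\,2^{j(2+s)}\le C\,2^{-i(2+s)}\mu(B(x_0,2^i)).
\]
By hypothesis, the right-hand side tends to $0$ along a subsequence of $i$. Hence $\beta_E(x_0,2^{-j})=0$ for all $j$, and Lemma~\ref{lem:rigid} applies.
\end{proof}

\section{Regularity of minimizers in noncollapsed spaces}\label{sec:reg}

In this section $N\ge2$ is an integer and $\mu=\Ha^N$. We write $E_{x,r}:=(X,d/r,r^{-N}\Ha^N,x,E)$, and we let $\mathbf H$ denote $\R^N$ with base point $0$ and the set $\{x_N>0\}$. We call $(Y,d,\Ha^N,o,F)$ \emph{conical} if $Y$ is a noncollapsed $\RCD(0,N)$ cone with vertex $o$, and $F$ is an entire minimizer with $o\in\partial F$ which is invariant under the dilations $\Lambda_\lambda$ about $o$. Set
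\[
\theta(x,r):=\mathbf d(E_{x,r},\mathbf H),\qquad\kappa(x,r):=\inf\{\mathbf d(E_{x,r},\mathbf C):\mathbf C\text{ is conical}\}.
\]
By (C3), a noncollapsed limit of cones, based at their vertices, is a cone. The dilations converge as well, since $\Lambda_\lambda y$ is determined by its distances to $o$ and $y$. In particular, noncollapsed limits of conical objects are conical.

\subsection{Regular points}

\begin{lem}\label{lem:epsreg}
For every $\eps>0$ there is $\delta=\delta(\eps,N,s)>0$ with the following property. Suppose that $E$ is a minimizer in $B(x,r/\delta)$, $x\in\partial E$, $|K|r^2\le\delta$, and $\theta(x,r)<\delta$. Then $\theta(y,\rho)<\eps$ for all $y\in\partial E\cap B(x,r)$ and $0<\rho\le r$.
\end{lem}

\begin{proof}
We may assume that $\eps$ is small. Suppose that there are counterexamples with $r=1$ and $\delta_i\to0$. Choose $y_i$ and $\rho_i\le1$ such that $\theta(y_i,\rho_i)\ge\eps$, while $\theta(y_i,\rho)<\eps$ for $2\rho_i\le\rho\le1$. The rescalings about $x_i$ converge to $\mathbf H$, and $y_i$ subconverges to a point of the boundary of the half-space. Hence $\rho_i\to0$.

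The Bishop--Gromov ratio at $y_i$ tends to $1$ at radius $1$, and therefore uniformly at all smaller radii. By (C3) and Proposition~\ref{prop:compact}, the rescalings at $(y_i,\rho_i)$ subconverge to an entire minimizer $F\subset\R^N$ with $0\in\partial F$. It satisfies $\theta(0,1)\ge\eps$, and $\theta(0,R)\le\eps$ for all $R>2$.

By Lemma~\ref{lem:density}, $\partial F\cap B(0,R)$ lies within distance $\eps'R$ of a hyperplane for every $R>2$, where $\eps'\to0$ as $\eps\to0$. If $\eps'$ is small enough, then the flatness theorem \cite[Theorem~6.1]{CRS} shows that $\partial F\cap B(0,R/2)$ is a $C^{1,\gamma}$ graph with scale-invariant bounds, for some $\gamma>0$. Letting $R\to\infty$, we see that $F$ is a half-space. This contradicts $\theta(0,1)\ge\eps$.
\end{proof}

\subsection{Monotonicity on cones}
We have no monotonicity formula on $X$. The formula of \cite{CRS} does hold on cones, however, and we will see that this suffices.

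\begin{lem}\label{lem:cone}
Let $Y$ be a noncollapsed $\RCD(0,N)$ cone with vertex $o$ and $\Ha^N(B(o,1))\ge v>0$. Let $F$ be an entire minimizer in $Y$ with $o\in\partial F$. For each $\eps>0$, there are at most $C(\eps,v,N,s)$ integers $k$ such that $\kappa(o,2^k)\ge\eps$.
\end{lem}

\begin{proof}
Equip $Y\times(0,\infty)$ with the measure $d\hat\mu:=z^{1-s}d\mu\,dz$. For a function $U(y,z)$, let $|\nabla U|^2:=|\nabla_yU|^2+U_z^2$, and let $\langle\cdot,\cdot\rangle$ be the associated Dirichlet form. The Caffarelli--Silvestre extension of a bounded function $f$ is
\[
U_f(\cdot,z):=c_sz^s\int_0^\infty e^{-z^2/4t}P_tf\,d\omega(t),
\]
where $c_s$ is chosen so that $U_1=1$. Let $\mathcal Q(f,h):=\iint(f(x)-f(y))(h(x)-h(y))k_s\,d\mu\,d\mu$. We use the following consequences of the spectral theorem; see \cite{ST}. If $f\in L^2(Y)$ and $\mathcal Q(f,f)<\infty$, and if $\varphi$ has finite energy and trace $h\in L^2(Y)$, then
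\begin{equation}\label{eq:ext}
\langle U_f,\varphi\rangle=c_s'\,\mathcal Q(f,h),\qquad\langle\varphi,\varphi\rangle\ge c_s'\,\mathcal Q(h,h),
\end{equation}
with equality in the latter for $\varphi=U_h$.

\emph{Step 1.} Let $U:=U_{\chi_F}$, let $r:=(d(o,y)^2+z^2)^{1/2}$, and set $\mathcal D(R):=\int_{\{r<R\}}|\nabla U|^2d\hat\mu$. Write $\chi_F=f_R+f_R'$, where $f_R$ is the product of $\chi_F$ with an $R^{-1}$-Lipschitz cutoff equal to $1$ on $B(o,2R)$ and to $0$ outside $B(o,3R)$. By Theorem~\ref{thm:perimeter}, \eqref{eq:kbounds}, and \eqref{eq:diag}, we have $\mathcal Q(f_R,f_R)\le CR^{N-s}$. By \eqref{eq:tail} and \eqref{eq:rev}, which we may use at all scales since $K=0$, we have in $\{r<R\}$ that
\[
|\nabla U_{f_R'}|\le Cz^{s-1}R^{-s}.
\]
It follows that $\mathcal D(R)\le CR^{N-s}$. It also follows that the energy of $U_{f_R'}$ on any fixed bounded set tends to $0$ as $R\to\infty$.

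Let $\varphi$ have bounded support, finite energy, and trace $h=\chi_{F'}-\chi_F$ for some set $F'$. We apply \eqref{eq:ext} to $f_R$ and let $R\to\infty$. For a large ball $B$, this gives
\[
2\langle U,\varphi\rangle+\langle\varphi,\varphi\rangle\ge c_s'\big(2\mathcal Q(\chi_F,h)+\mathcal Q(h,h)\big)=2c_s'\big(\J_B(F')-\J_B(F)\big)\ge0.
\]
Thus $U$ minimizes the energy among its boundedly supported perturbations whose trace is a characteristic function.

\emph{Step 2.} The space $Y\times(0,\infty)$ is again a cone, with polar coordinates $(r,\vartheta)$. In these coordinates, $\hat\mu$ is the product of $r^{N+1-s}dr$ and an angular measure. By the description of Sobolev functions on warped products \cite{GH}, $|\nabla U|^2=U_r^2+r^{-2}|\nabla_\vartheta U|^2$. For $\xi\in C_c^\infty([0,\infty))$ and small $|\lambda|$, the function $U(r+\lambda r\xi(r),\vartheta)$ is a competitor in the sense of Step 1. We change variables in $r$ and differentiate its energy at $\lambda=0$, obtaining
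\[
\int\Big((N-s)\,\xi\,|\nabla U|^2+r\xi'\big(|\nabla U|^2-2U_r^2\big)\Big)d\hat\mu=0.
\]
Letting $\xi$ approximate the characteristic function of $[0,R]$ and integrating in $R$, we find that
\[
R_2^{s-N}\mathcal D(R_2)-R_1^{s-N}\mathcal D(R_1)=2\int_{\{R_1<r<R_2\}}r^{s-N}U_r^2\,d\hat\mu .
\]
By Step 1, $\int r^{s-N}U_r^2\,d\hat\mu\le C$. Therefore the numbers
\[
e_k:=2^{-k(N+2-s)}\int_{\{r<2^{k+1}\}}r^2U_r^2\,d\hat\mu
\]
satisfy $\sum_{k\in\Z}e_k\le C$.

\emph{Step 3.} Let $1/2\le\lambda\le1$. Integration along rays gives
\[
\int_{\{r<2\}}|U(\Lambda_\lambda y,\lambda z)-U(y,z)|^2d\hat\mu\le Ce_0.
\]
For $0<z<1$, the Cauchy--Schwarz inequality gives $\int_{B(o,1)}|U(\cdot,z)-\chi_F|^2d\mu\le Cz^s\mathcal D(2)\le Cz^s$. Given $0<a<1/2$, we choose a suitable $z\in[a,2a]$ and deduce that
\[
\int_{B(o,1)}|\chi_F\circ\Lambda_\lambda-\chi_F|^2d\mu\le C(a^s+a^{s-2}e_0).
\]
The corresponding estimate holds at every scale $2^k$. So if $e_k\to0$ for each $k$ along a sequence of pairs $(Y,F)$, then every limit given by Proposition~\ref{prop:compact} is conical. Hence there is $\eta=\eta(\eps,v,N,s)>0$ such that $\kappa(o,2^{k_0})<\eps$ whenever $e_k<\eta$ for all $k$ with $|k-k_0|\le1/\eta$. Since $\sum_ke_k\le C$, this condition fails for only boundedly many $k_0$.
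\end{proof}

\subsection{The singular set}
In the next two lemmas, $X$ is without boundary, $-1\le K\le0$, $\Ha^N(B(x_0,1))\ge v>0$, and $E$ is a minimizer in $B(x_0,8)$. We write $\Sigma:=\partial E\cap B(x_0,1)$.

\begin{lem}\label{lem:most}
Given $\eps,\eta>0$, there is $j_0=j_0(\eps,\eta,v,N,s)$ such that, for all $x\in\Sigma$ and $j\ge j_0$, at most $\eta j$ of the integers $k\in[1,j]$ satisfy $\kappa(x,2^{-k})\ge\eps$.
\end{lem}

\begin{proof}
By \eqref{eq:BG}, the Bishop--Gromov ratios at points of $\Sigma$ are at least $cv$ for radii at most $1$. Let $C_1$ be the constant of Lemma~\ref{lem:cone} for $\eps$ and this volume bound, and fix an integer $T\ge2C_1/\eta$. Given $\delta>0$, call $k$ \emph{steady} if $2^{-k}\le\delta^2$ and the Bishop--Gromov ratio at $x$ varies by less than $\delta$ over the radii in $[\delta2^{-k},\delta^{-1}2^{-k}]$.

If $\delta$ is small enough, then for every steady $k$, at most $C_1$ of the integers $i\in[k,k+T)$ satisfy $\kappa(x,2^{-i})\ge\eps$. Otherwise, by Proposition~\ref{prop:compact} and (C3), the rescalings of a sequence of counterexamples would subconverge to an entire minimizer in a cone which violates Lemma~\ref{lem:cone}.

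The ratio is monotone and bounded, so at most $C(\delta)$ positive integers fail to be steady. Dividing $[1,j]$ into blocks of length $T$, we bound the number in question by $C_1(j/T+1)+C(\delta)T$. This is at most $\eta j$ for large $j$.
\end{proof}

\begin{lem}\label{lem:cover}
Given $\eps>0$ and $0<\gamma<1/2$, there is $\delta=\delta(\eps,\gamma,v,N,s)>0$ such that, for all $x\in\Sigma$ and $0<r\le\delta$, the set
\[
W:=\{y\in\Sigma\cap B(x,r):\kappa(y,r)<\delta,\ \theta(y,r)\ge\eps\}
\]
can be covered by $C(N)\gamma^{3-N}$ balls of radius $\gamma r/2$. If $N=2$, then $W$ is empty.
\end{lem}

\begin{proof}
Take a sequence of nonempty sets $W_i$ with $\delta_i\to0$, and rescale by $r_i$ about a point of $W_i$. After passing to a subsequence, we obtain a limit $(Y,o,F)$ and a Hausdorff limit $W_\infty\subset\overline B(o,2)$ of the sets $W_i$. The space $Y$ is without boundary by (C4). The pair $(Y,F)$ is conical about every point of $W_\infty$, and $\theta(o,1)\ge\eps$. It suffices to show that $W_\infty$ lies in an isometric copy of $\R^k$ with $0\le k\le N-3$.

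By the splitting theorem \cite{G}, we can write $Y=\R^a\times Y'$ and $o=(0,o')$, where $Y'$ is a cone with vertex $o'$ which contains no line. Every line in $Y$ is then parallel to the factor $\R^a$. Let $w\in W_\infty\setminus\{o\}$. Dilating the ray from $o$ through $w$ about the vertex $w$ extends it to a line. Hence $w=(p,o')$ for some $p\in\R^a$. The composition of the dilation by $\lambda$ about $o$ with the dilation by $1/\lambda$ about $w$ is the translation by $(1-1/\lambda)p$. Therefore $W_\infty\subset V\times\{o'\}$ for a linear subspace $V\subset\R^a$ whose translations preserve $F$.

Suppose that $\dim V\ge N-2$. Balls of radius $\rho$ in $Y$ have measure at least $cv\rho^N$, and so $\Ha^{-(2+s)}(V\times\{o'\})>0$. At each point of $V\times\{o'\}$, the blow-up of $(Y,F)$ is $(Y,F)$ itself. By Theorem~\ref{thm:blowup}, $F$ is then a half-space in a splitting of $Y$. The direction of this splitting lies in $\R^a$, and it is orthogonal to $V$ because $F$ is invariant under $V$. Thus $a\ge N-1$, and $Y'$ is a point or a half-line. The half-line is excluded, since $Y$ is without boundary. So $(Y,o,F)=\mathbf H$, contrary to $\theta(o,1)\ge\eps$.
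\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regularity}]
If $x$ is regular, then $\liminf_{r\to0}\theta(x,r)=0$. By Lemma~\ref{lem:epsreg}, for each $\eps>0$ there is $r>0$ such that $\theta(y,\rho)<\eps$ for all $y\in\partial E\cap B(x,r)$ and $\rho\le r$. In particular, $\theta(x,\rho)\to0$ as $\rho\to0$. By the convergence of boundaries in Proposition~\ref{prop:compact}, each set $\partial E\cap B(y,\rho)$ is within Gromov--Hausdorff distance $\eps'\rho$ of the ball of radius $\rho$ in $\R^{N-1}$, where $\eps'\to0$ as $\eps\to0$. Given $\alpha$, we take $\eps$ small, and the metric Reifenberg theorem of Cheeger and Colding \cite[Appendix~1]{CC} provides the $\alpha$-bi-H\"older chart. This proves (1).

For (2), we may work in the setting of Lemmas~\ref{lem:most} and \ref{lem:cover}. The singular points of $\Sigma$ form the union over $\eps=1/2,1/3,\dots$ of the sets
\[
\Sigma_\eps:=\{y\in\Sigma:\theta(y,r)\ge\eps\text{ for all }0<r\le\eps\}.
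\]
Fix $\eps$, fix $\eta>0$, and let $\gamma<1/2$ be a negative integer power of $2$. Let $\delta\le\eps$ be given by Lemma~\ref{lem:cover}. Call $k\ge0$ \emph{good} for $y\in\Sigma_\eps$ if $\gamma^k\le\delta$ and $\kappa(y,\gamma^k)<\delta$. By Lemma~\ref{lem:most}, when $j$ is large, each $y\in\Sigma_\eps$ has at most $\eta j$ indices $k<j$ which are not good. If $N=2$, then no index can be good, by Lemma~\ref{lem:cover}, and so $\Sigma_\eps$ is empty.

Let $N\ge3$. We divide $\Sigma_\eps$ into at most $2^j$ classes, according to which indices $k<j$ are good. We cover each class inductively by balls of radius $\gamma^k$ centered in the class. If $k$ is good, then by Lemma~\ref{lem:cover} the part of the class in one such ball is covered by $C\gamma^{3-N}$ balls of radius $\gamma^{k+1}$ centered in the class. If $k$ is not good, then $C\gamma^{-N}$ such balls suffice, by \eqref{eq:BG}. Altogether, $\Sigma_\eps$ is covered by at most
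\[
C(2C)^j\gamma^{-(N-3)j}\gamma^{-3\eta j}
\]
balls of radius $\gamma^j$, where $C$ depends only on $N$. So the Hausdorff dimension of $\Sigma_\eps$ is at most $N-3+3\eta+\log(2C)/\log(1/\gamma)$. Letting $\eta$ and $\gamma$ tend to $0$ proves (2).

Finally, the set of points near which $\partial E$ is a topological $(N-1)$-manifold is relatively open, and by (1) it contains all regular points. This gives the last assertion.
\end{proof}

\section{An example}\label{sec:ex}

We conclude by showing that the bound on $\Sing(E)$ cannot be improved, and that the factor $Y$ in Theorem~\ref{thm:blowup} need not be Euclidean.

\begin{example}\label{ex:sharp}
Let $Y$ be an $\RCD(0,N-1)$ space, let $X=\R\times Y$, and let $E=(0,\infty)\times Y$. We claim that $E$ is an entire minimizer for every $0<s<1$. The proof is the nonlocal calibration argument of \cite{Cab}.

Let $\pi:X\to\R$ be the first coordinate, and let $\sigma(x,y)$ be the sign of $\pi(x)-\pi(y)$. Reflection of the factor $\R$ about $\pi(x)$ is an automorphism of $X$ fixing $x$. Hence, for the truncated kernels of Section~\ref{sec:size}, we have $\int_X\sigma(x,y)k^\eps(x,y)\,d\mu(y)=0$ for all $x$ and all $\eps>0$. Let $F$ agree with $E$ outside a ball $B$. Integrating over the pairs with at least one point in $B$, we obtain
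\begin{align*}
\iint|\chi_F(x)-\chi_F(y)|\,k^\eps&\ge\iint\sigma(x,y)(\chi_F(x)-\chi_F(y))\,k^\eps\\
&=\iint\sigma(x,y)(\chi_E(x)-\chi_E(y))\,k^\eps=\iint|\chi_E(x)-\chi_E(y)|\,k^\eps .
\end{align*}
Letting $\eps\to0$ gives $\J_B(F)\ge\J_B(E)$. Since $E$ has locally finite perimeter, $\J_B(E)<\infty$ by \eqref{eq:kbounds} and \eqref{eq:diag}. This proves the claim.

Now let $N\ge3$, and take $Y=\R^{N-3}\times Z$, where $Z$ is the cone over a circle of length less than $2\pi$, with vertex $o$. Then $X$ is a noncollapsed $\RCD(0,N)$ space without boundary, and
\[
\Sing(E)=\{0\}\times\R^{N-3}\times\{o\}
\]
has dimension exactly $N-3$.
\end{example}

\end{document}
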